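\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\DP}{\textsc{Double Proposal}}
\newcommand{\lm}{\operatorname{cap}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{\textsf{#1}}~}

\title{A Short Analysis of Double Proposal\\ for Maximally Satisfying Lower Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preference lists contain ties, some stable matchings staff unpopular hospitals better than others. Goko, Makino, Miyazaki, and Yokoi studied the problem of choosing a stable matching that meets the hospitals' lower quotas as well as possible. They proved that their algorithm \DP{} is strategy-proof and determined its exact approximation factor in four scenarios. For general instances with $n$ residents, the factor is a function $\phi(n)\sim n/3$.

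We give a short, self-contained proof of these results. We divide each hospital into weighted seats and cancel the seats that are occupied in both of the matchings being compared. The bound $\phi(n)$ then takes less than a page, and each of the other three bounds takes a paragraph. We also prove strategy-proofness directly, without an auxiliary instance.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the Hospitals/Residents model of Gale and Shapley \cite{GS62}, residents are assigned to hospitals of limited capacity, and the assignment is required to be stable. Stability may leave a hospital with fewer residents than it needs. With strict preferences nothing can be done about this, since all stable matchings give a hospital the same number of residents \cite{GS85,Roth86}. With ties and weak stability \cite{Irving94}, these numbers can vary, and it makes sense to optimize them.

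Goko, Makino, Miyazaki, and Yokoi \cite{GMMY} formulated this task as \emph{HRT-MSLQ}. Every hospital has a lower quota, its score is the fraction of that quota that is filled, and one seeks a stable matching of maximum total score. They showed that the problem is NP-hard and designed the strategy-proof algorithm \DP. Their main result is its exact approximation factor, shown in Table~\ref{table1}. Here $n$ is the number of residents, $\theta$ is the ratio of the upper quota to the lower quota when all hospitals have the same quotas, and
\[
\phi(1)=1,\qquad \phi(2)=\frac32,\qquad
\phi(n)=\frac{n(1+\lfloor n/2\rfloor)}{n+\lfloor n/2\rfloor}\quad(n\ge3).
\]

\begin{table}[htbp]
\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{|l|c|c|c|c|}\hline
 & General & Uniform & Marriage & $R$-side ML\\\hline\hline
Approximation factor & $\phi(n)$ & $\frac{\theta^2+\theta-1}{2\theta-1}$ & $1.5$ & $1$\\\hline
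Proof in this paper & Theorem~\ref{thm:general} & Theorem~\ref{thm:uniform} & Theorem~\ref{thm:marriage} & Theorem~\ref{thm:ML}\\\hline
\end{tabular}
\caption{The approximation factors of \DP{} established in \cite{GMMY}.}
\label{table1}
\end{table}

\runin{Our Contributions.}
We give a simpler proof that the factor in the general model is exactly $\phi(n)$. The same setup yields the other three entries of Table~\ref{table1}. We also give a short proof of strategy-proofness. The algorithm and the statements are those of \cite{GMMY}, and our proofs assume no result from that paper or any other. We do not revisit the maximum gaps, the running time, or the hardness results of \cite{GMMY}.

\runin{Techniques.}
Let $M$ be the output and $N$ an optimal matching. For the general model, the proof in \cite{GMMY} divides the residents into three classes and builds two weight-preserving injections. It extracts a large matching from the resulting auxiliary graph. When the score of $M$ is below $2$, it builds a second matching by a six-way case analysis and enlarges it along augmenting paths. The uniform model has a separate proof, based on a layered partition of each component of $M\cup N$.

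We use no auxiliary graph. Both matchings fill the seats of each hospital in a fixed order, so their scores differ only through seats that one uses and the other does not. A resident who moves from a seat used only by $M$ to a seat used only by $N$ cannot increase the score. Each gain therefore requires two residents, one to vacate a seat and another to take a new one. This settles the general model when $M$ scores at least $2$. Otherwise $M$ meets at most one lower quota, and we finish by examining the residents of a single hospital.

Several ingredients come from \cite{GMMY}: the property of the output in Lemma~\ref{lem:property}, the distribution of scores to residents, the split at score $2$ with its final estimates, and the tight instances. Dividing a hospital into seats is the classical cloning construction \cite{GS85}. It is observed in \cite{GMMY} that cloning does not seem to reduce HRT-MSLQ to its marriage model. We use seats only for counting, so no such reduction is needed.

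\runin{Related Work.}
Lower quotas as hard constraints were studied by Bir\'o et al.\ \cite{BFIM} and Hamada et al.\ \cite{HIM}. The repeated proposals in \DP{} go back to algorithms for maximum stable matching by Kir\'aly \cite{Kiraly} and by Hamada, Miyazaki, and Yanagisawa \cite{HMY}. Treating such proposals as separately ranked objects, as we do, is the viewpoint of the edge duplication technique \cite{Yokoi,Csaji}. Our proof of strategy-proofness specializes the argument of Hatfield and Milgrom \cite{HM} for matching with contracts.

The closest subsequent work is by Makino, Miyazaki, and Yokoi \cite{MMY}. They allow incomplete lists and obtain the factor $\phi(n)$ for an extension called \textsc{Triple Proposal}, which agrees with \DP{} on complete lists. Their result thus also implies the general upper bound. Our step-by-step comparison above is with \cite{GMMY} only.

\runin{Paper Organization.}
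Sections~\ref{sec:definition} and~\ref{sec:algorithm} present the problem and the algorithm. Section~\ref{sec:SP} proves strategy-proofness. Section~\ref{sec:approx}, which is independent of Section~\ref{sec:SP}, determines the approximation factors.

\section{Problem Definition}\label{sec:definition}
An instance has a set $R=\{r_1,\dots,r_n\}$ of residents and an indexed set $H$ of hospitals. Every agent ranks all agents on the other side, possibly with ties. We write $h\succ_r h'$ if $r$ strictly prefers $h$ to $h'$, and $h\succeq_r h'$ if she finds $h$ at least as good. Hospital $h$ has integer quotas $[\ell(h),u(h)]$ with $0\le\ell(h)\le u(h)\le n$. As in \cite{GMMY}, we assume $n<\sum_h u(h)$; otherwise every stable matching fills every hospital.

A \emph{matching} $M$ assigns each resident $r$ to at most one hospital $M(r)$, so that the set $M(h)$ of residents at $h$ has size at most $u(h)$. In $M$, hospital $h$ is \emph{deficient} if $|M(h)|<\ell(h)$ and \emph{sufficient} otherwise. It is \emph{undersubscribed} if $|M(h)|<u(h)$ and \emph{full} otherwise. A pair $(r,h)$ \emph{blocks} $M$ if $r$ is unassigned or $h\succ_r M(r)$, and $h$ is undersubscribed or strictly prefers $r$ to a member of $M(h)$. A matching without blocking pairs is \emph{stable}. By our assumption, a stable matching assigns every resident.

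The \emph{score} of $h$ is $\min\{1,|M(h)|/\ell(h)\}$, taken to be $1$ if $\ell(h)=0$. The score $s(M)$ is the sum over all hospitals, and HRT-MSLQ asks for a stable matching maximizing it. The \emph{approximation factor} of an algorithm on a family of instances is the largest ratio of the optimal score to the score of its output.

\section{Algorithm}\label{sec:algorithm}
A resident can address two proposals to each hospital, a \emph{first} and a \emph{second} one. Her \emph{sequence} of proposals goes through the ties of her list from best to worst, where an untied hospital counts as a tie of size one. She sorts each tie by increasing lower quota, and then by increasing index. She makes first proposals to its members in this order, followed by second proposals in the same order.

A hospital $h$ ranks all second proposals above all first proposals. It ranks second proposals by its preference list, breaking ties in favor of smaller indices. It ranks first proposals by index alone, smaller being better. For a proposal $e$ to $h$, let $\lm(e)=\ell(h)$ if $e$ is a first proposal and $\lm(e)=u(h)$ if it is a second one.

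\begin{algorithm}[htb]
\caption{\DP{} \cite{GMMY}}\label{alg}
\begin{algorithmic}[1]
\WHILE{some resident has no held proposal}
\STATE The one with the smallest index makes the next proposal in her sequence, say to $h$.
\STATE $h$ adds it to the proposals it holds. Let $e$ be the lowest-ranked of these.\label{add}
\STATE If $h$ holds more than $\lm(e)$ proposals, it rejects $e$.\label{test}
\ENDWHILE
\STATE Output the matching $M$ given by the held proposals.
\end{algorithmic}
\end{algorithm}

This is the deterministic algorithm of \cite{GMMY}, with its four branches written as one test. Indeed, suppose $h$ held $t$ proposals before Line~\ref{add}. If $t<\ell(h)$, it rejects nobody. Failing that, it rejects the first proposal of largest index, if one is present. Failing that, it rejects nobody if $t<u(h)$, and otherwise rejects its worst resident, taking the largest index in a tie.

Three facts hold between iterations.
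\begin{enumerate}
\item[(F1)] The number of proposals held by $h$ never decreases and never exceeds $u(h)$. It is at least $\ell(h)$ once $h$ has rejected a proposal.
\item[(F2)] If $h$ holds a first proposal, it holds at most $\ell(h)$ proposals.
\item[(F3)] Once $h$ has rejected a second proposal $e$, it always holds $u(h)$ proposals ranked above $e$.
\end{enumerate}
Facts (F1) and (F3) are immediate from Line~\ref{test}. For (F2), the number held can pass $\ell(h)$ only when all held proposals are second ones, and every later first proposal is then rejected on arrival.

\begin{lemma}\label{lem:stable}
\DP{} terminates and outputs a stable matching.
\end{lemma}
\begin{proof}
If all proposals of some resident were rejected, then by (F3) the hospitals would hold $\sum_h u(h)>n$ proposals, which is impossible. So the algorithm ends, after at most $2|R||H|$ proposals, with everyone assigned. If $h\succ_r M(r)$, then $h$ rejected the second proposal of $r$. By (F3), $h$ is full with residents it likes at least as much as $r$, so $(r,h)$ does not block $M$.
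\end{proof}

The next lemma is all that the upper bounds need to know about the output.

\begin{lemma}\label{lem:property}
Let $M$ be the output and $h=M(r)$. If $h'$ is deficient in $M$ and $h'\succeq_r h$, then $|M(h)|\le\ell(h)\le\ell(h')$.
\end{lemma}
\begin{proof}
By (F1), $h'$ never rejected a proposal. So the held proposal of $r$ comes no later in her sequence than her first proposal to $h'$. Since $h'\succeq_r h$, it is a first proposal within the same tie, and hence $\ell(h)\le\ell(h')$. Fact (F2) gives $|M(h)|\le\ell(h)$.
\end{proof}

\section{Strategy-proofness}\label{sec:SP}
An algorithm is \emph{strategy-proof} for residents if no resident can obtain a hospital she strictly prefers by submitting a false list while all other lists stay fixed. We first show that the order in which proposals arrive is irrelevant.

\begin{lemma}\label{lem:order}
Suppose a hospital receives proposals in any order and handles them by Lines~\ref{add}--\ref{test}. Let $e_1,e_2,\dots$ be those received so far, from best to worst. Then $e_j$ is held if and only if $j\le\lm(e_j)$.
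\end{lemma}
\begin{proof}
Call position $j$ \emph{valid} if $j\le\lm(e_j)$. Since $\lm$ is nonincreasing down the ranking, the valid positions are $1,\dots,t$ for some $t\ge0$. Assume inductively that exactly $e_1,\dots,e_t$ are held, and let $x$ arrive. If $e_{t+1}$ exists and outranks $x$, then the valid positions are unchanged, and $x$ is rejected because $\lm(x)\le\lm(e_{t+1})\le t$. Otherwise the hospital now holds its best $t+1$ proposals. Positions up to $t$ remain valid, since their occupants can only improve. Positions after $t+1$ are invalid, since their occupants were rejected and have moved down. Line~\ref{test} tests precisely whether position $t+1$ is valid.
\end{proof}

Thus the set $S$ of proposals made determines which of them are held. If $S$ grows, a given proposal can only move down, and the occupant of a given position can only improve. Hence, for $S\subseteq S'$:
\begin{enumerate}
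\item[(a)] a proposal rejected in $S$ is rejected in $S'$;
\item[(b)] at least as many proposals are held in $S'$ as in $S$.
\end{enumerate}
These are the substitutes condition and the law of aggregate demand of \cite{HM}.

\begin{theorem}\label{thm:SP}
\DP{} is strategy-proof for residents.
\end{theorem}
\begin{proof}
Let $M$ be the truthful output. Suppose that with a false list, $r$ ends with a held proposal $e$ to a hospital $h\succ_r M(r)$. Consider three runs, with proposal sets $S_0,S_1,S_2$.
\begin{itemize}
\item In run $0$, resident $r$ makes only the proposal $e$.
\item Run $1$ is the execution with the false list.
\item Run $2$ follows the truthful execution until just before the last proposal of $r$. From then on $r$ makes no proposal.
\end{itemize}
In each run, the other residents follow their sequences until each has a held proposal. At most $n$ proposals are held between steps, so nobody exhausts her sequence, as in Lemma~\ref{lem:stable}. We have $e\in S_1$, and also $e\in S_2$ because $h\succ_r M(r)$.

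We claim that $S_0\subseteq S_i$ for $i=1,2$. If not, let $x$ be the earliest proposal of run $0$ outside $S_i$. It belongs to some $r'\ne r$. All her earlier proposals were rejected in run $0$ at a time when only members of $S_i$ had been made. By (a), they are rejected in $S_i$. Hence $r'$ makes $x$ in run $i$ as well, a contradiction.

Since $e$ is held in $S_1$, it is held in $S_0$ by (a). So $n$ proposals are held in $S_0$. Only $n-1$ are held in $S_2$, where all proposals of $r$ are rejected. This contradicts (b).
\end{proof}

\section{Approximation Factors of \DP}\label{sec:approx}
Let $M$ be the output and $N$ an optimal stable matching. Give each hospital $h$ seats numbered $1,\dots,u(h)$. The first $\ell(h)$ seats have \emph{weight} $1/\ell(h)$, and the others have weight $0$. In each matching, place the residents of $h$ on its lowest-numbered seats, in any order. Let $p(r)$ and $q(r)$ be the weights of the seats of $r$ in $M$ and in $N$, and write $p(Y)$ and $q(Y)$ for their sums over $Y\subseteq R$.

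The score of a hospital is the total weight of its occupied seats, unless its lower quota is $0$, in which case the score is always $1$. Define
\begin{align*}
A&=\{r\in R\mid\text{the seat of $r$ in $M$ is empty in $N$}\},\\
B&=\{r\in R\mid\text{the seat of $r$ in $N$ is empty in $M$}\}.
\end{align*}
Each matching occupies $n$ seats. Cancelling the common ones gives
\begin{equation}\label{eq:cancel}
|A|=|B|\qquad\text{and}\qquad s(N)-s(M)=q(R)-p(R)=q(B)-p(A).
\end{equation}
If $r\in A$, then $M(r)$ is undersubscribed in $N$. If $r\in B$ and $q(r)>0$, then $N(r)$ is deficient in $M$.

\begin{lemma}\label{lem:move}
If $h=M(r)$ is undersubscribed in $N$ and $N(r)$ is deficient in $M$, then $|M(h)|\le\ell(h)$ and $q(r)\le p(r)$.
\end{lemma}
\begin{proof}
The stability of $N$ gives $N(r)\succeq_r h$. By Lemma~\ref{lem:property}, $|M(h)|\le\ell(h)\le\ell(N(r))$. Hence $p(r)=1/\ell(h)\ge1/\ell(N(r))\ge q(r)$.
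\end{proof}

\subsection{General Model}
This model contains all instances with $n$ residents. Put $K=\lfloor n/2\rfloor$. Then
\begin{equation}\label{eq:phi}
\phi(n)=\max\left\{\frac{2+K}{2},\ \frac{1+K}{1+K/n}\right\},
\end{equation}
because the second term minus the first is $\frac{K(n-K-2)}{2(n+K)}$, which is negative only for $n=2$.

\begin{theorem}\label{thm:general}
In the general model, \DP{} has approximation factor exactly $\phi(n)$.
\end{theorem}
\begin{proof}
We prove the upper bound here; tightness is Proposition~\ref{prop:tight}. Assume $s(N)>s(M)$, and let $P=A\setminus B$. The sets $P$ and $B\setminus A$ are disjoint and have the same size, so $|P|\le K$. By Lemma~\ref{lem:move}, $q\le p$ on $A\cap B$. As weights are at most $1$, \eqref{eq:cancel} gives
\begin{equation}\label{eq:gain}
s(N)-s(M)\le q(B\setminus A)-p(P)\le|P|-p(P).
\end{equation}
If $s(M)\ge2$, it follows that $s(N)/s(M)\le(2+K)/2$, and we are done.

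Suppose $s(M)<2$, so that at most one hospital is sufficient in $M$. It suffices to find $k$ with $0\le k\le K$ such that
\begin{equation}\label{eq:goal}
s(M)\ge1+k/n\qquad\text{and}\qquad s(N)-s(M)\le k-k/n,
\end{equation}
since then $\frac{s(N)}{s(M)}\le\frac{1+k}{1+k/n}\le\frac{1+K}{1+K/n}$. Note that every nonzero weight is at least $1/n$.

\smallskip
\emph{Case 1: some hospital $g$ is sufficient in $M$ and has $|N(g)|\ge|M(g)|$.}
Then no member of $P$ is at $g$ in $M$, so all of them are at deficient hospitals. Hence $p(P)\ge|P|/n$ and $s(M)\ge1+p(P)$. By \eqref{eq:gain}, we can take $k=|P|$.

\smallskip
\emph{Case 2: there is no such hospital.}
Let $X=\{r\in R\mid q(r)>p(r)\}$, which is nonempty by \eqref{eq:cancel}. We claim that $p\ge1/n$ on $R$ and $p(R\setminus X)\ge1$.
\begin{itemize}
\item Suppose $g$ is sufficient in $M$. Then $|N(g)|<|M(g)|$, so $M(g)\setminus N(g)$ is nonempty and Lemma~\ref{lem:move} applies to each of its members. Thus none of them is in $X$, and $|M(g)|=\ell(g)$. The latter shows that $p\ge1/n$ on $R$, and that each $r\in M(g)\cap N(g)$ has $p(r)=1/\ell(g)\ge q(r)$. So $M(g)$ avoids $X$, and $p(M(g))=1$.
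\item Suppose all hospitals are deficient in $M$. Then $p\ge1/n$ on $R$. Choose $r^*\in X$ with $p(r^*)$ minimum. By Lemma~\ref{lem:move}, $f=M(r^*)$ is full in $N$. Every $r\in N(f)$ has $q(r)\le1/\ell(f)=p(r^*)$, so $r\notin X$ by the choice of $r^*$. Hence $p(R\setminus X)\ge p(N(f))\ge q(N(f))=1$.
\end{itemize}
The claim gives $s(M)\ge1+|X|/n$. It also gives $s(N)-s(M)\le q(X)-p(X)\le|X|(1-1/n)$, and by \eqref{eq:gain} the same bound holds with $|P|$ in place of $|X|$. So $k=\min\{|P|,|X|\}$ satisfies \eqref{eq:goal}.
\end{proof}

The instances below are adapted from \cite{GMMY}. In them, every hospital is indifferent among all residents, and ``$\cdots$'' stands for the remaining hospitals in any strict order.

\begin{proposition}\label{prop:tight}
For every $n\ge1$, some instance with $n$ residents has $s(N)/s(M)\ge\phi(n)$.
\end{proposition}
\begin{proof}
Take a hospital $x$ with quotas $[n-K,n-K]$, hospitals $h_1,\dots,h_K$ with quotas $[1,1]$, and a hospital $y$ with quotas either $[0,n]$ or $[n,n]$. The residents' lists are
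\[
r_i:\ x\ \ h_i\ \cdots\quad(i\le K),\qquad\qquad r_i:\ x\ \ y\ \cdots\quad(i>K).
\]
Hospital $x$ never rejects a second proposal of $r_1,\dots,r_{n-K}$, and $y$ never rejects any second proposal. So $M$ assigns these residents to $x$ and the other $K$ to $y$. Assigning $r_i$ to $h_i$ for $i\le K$ and everyone else to $x$ is also stable, because $x$ is full and indifferent. The ratio of the two scores is $(2+K)/2$ if $\ell(y)=0$, and $(1+K)/(1+K/n)$ if $\ell(y)=n$. Now use \eqref{eq:phi}.
\end{proof}

\subsection{Uniform Model}
Here all hospitals have the same quotas $[\ell,u]$, with $\ell\ge1$, and $\theta=u/\ell$.

\begin{theorem}\label{thm:uniform}
In the uniform model, \DP{} has approximation factor exactly $\frac{\theta^2+\theta-1}{2\theta-1}$.
\end{theorem}
\begin{proof}
Assume $\alpha=\ell\,(s(N)-s(M))$ is positive. All weights are $0$ or $1/\ell$. So by \eqref{eq:cancel}, the sets
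\[
A_0=\{r\in A\mid p(r)=0\}\qquad\text{and}\qquad B_+=\{r\in B\mid q(r)>0\}
\]
each have at least $\alpha$ members; in particular $u>\ell$. Let $H_0=\{M(r)\mid r\in A_0\}$. Each $h\in H_0$ is undersubscribed in $N$ and has $|M(h)|>\ell(h)$. By Lemma~\ref{lem:move}, $M$ therefore assigns all of $B_+$ outside $H_0$. A hospital in $H_0$ scores $1$ and contains at most $u-\ell$ members of $A_0$. Any other hospital $h$ scores at least $|M(h)|/u$. Hence
\[
s(M)\ge\frac{\alpha}{u-\ell}+\frac{\alpha}{u},\qquad\text{and so}\qquad
\frac{s(N)}{s(M)}\le1+\frac{u(u-\ell)}{\ell(2u-\ell)}=\frac{\theta^2+\theta-1}{2\theta-1}.
\]

For tightness we may assume $d=u-\ell>0$. For $1\le i\le d$, $1\le j\le u$, and $1\le k\le\ell$, take hospitals $x_{ij},y_i,z_j$ and residents
\[
a_{ij}:\ y_i\ \ x_{ij}\ \cdots,\qquad b_{ij}:\ y_i\ \ z_j\ \cdots,\qquad c_{jk}:\ z_j\ \cdots,
\]
where the $a_{ij}$ have the smallest indices. The only second proposals ever rejected are those of $b_{ij}$ to $y_i$. Indeed, up to a first exception, $a_{i1},\dots,a_{iu}$ have the smallest indices among the applicants to $y_i$, and $z_j$ has at most $d+\ell=u$ applicants, so no exception occurs. Thus $M$ assigns $a_{ij}$ to $y_i$, and $b_{ij}$ and $c_{jk}$ to $z_j$, with score $d+u$. Assigning $a_{ij}$ to $x_{ij}$, $b_{ij}$ to $y_i$, and $c_{jk}$ to $z_j$ is stable, because each $y_i$ is full and indifferent. Its score is $d+u+du/\ell$, which attains the bound.
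\end{proof}

\subsection{Marriage Model}
Here every hospital has quotas $[0,1]$ or $[1,1]$.

\begin{theorem}\label{thm:marriage}
In the marriage model, \DP{} has approximation factor exactly $1.5$.
\end{theorem}
\begin{proof}
All weights are $0$ or $1$. Put $\alpha=s(N)-s(M)$ and define $A_0$, $B_+$, and $H_0$ as above. Again $|A_0|,|B_+|\ge\alpha$, and $M$ assigns $B_+$ outside $H_0$. So at least $2\alpha$ hospitals are occupied in $M$, which gives $s(M)\ge2\alpha$ and $s(N)\le1.5\,s(M)$. The instance of Proposition~\ref{prop:tight} with $n=2$ attains this ratio when $y$ is given quotas $[0,1]$.
\end{proof}

\subsection{Resident-side Master List Model}
Here all residents have the same preference list.

\begin{theorem}\label{thm:ML}
In the $R$-side ML model, \DP{} outputs an optimal solution.
\end{theorem}
\begin{proof}
By \eqref{eq:cancel}, it suffices to show $q(b)\le p(a)$ for all $a\in A$ and $b\in B$. We may assume $q(b)>0$, so $N(b)$ is deficient in $M$. Since $M(a)$ is undersubscribed in $N$, stability gives $N(b)\succeq_b M(a)$, and hence $N(b)\succeq_a M(a)$. Lemma~\ref{lem:property} yields $p(a)=1/\ell(M(a))\ge1/\ell(N(b))=q(b)$.
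\end{proof}

\section{Concluding Remarks}
The upper bounds use little about either matching. For $N$, they use only that every resident is assigned and that none strictly prefers an undersubscribed hospital. For $M$, they use only that every resident is assigned and that Lemma~\ref{lem:property} holds. When the residents' lists are strict, every stable matching satisfies that lemma, since its hypothesis forces $h'=h$. The same proofs therefore recover the observation of \cite{GMMY} that, for such instances, every stable matching meets the bounds in Table~\ref{table1}.

Complete lists enter through the identity $|A|=|B|$. It would be interesting to see whether counting seats also shortens the analysis of the incomplete list setting \cite{MMY}, where this identity can fail.

\end{document}
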